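\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak S_n}
\newcommand{\bn}{\mathfrak B_n}
\newcommand{\mfs}[1]{\mathfrak S_{#1}}
\newcommand{\mfb}[1]{\mathfrak B_{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wtc}[1]{\widetilde C_{#1}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
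\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sfr}{\mathsf r}

\begin{document}
\title[Hyperoctahedral Hecke algebra characters]{Hyperoctahedral Hecke algebra characters, graph coloring, and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all irreducible characters of the two-parameter hyperoctahedral Hecke algebra take values in $\mathbb N[q,Q]$ at the Kazhdan--Lusztig elements indexed by signed permutations avoiding $3412$ and $4231$. The same holds for the $\sum_k n!/k!$ elements avoiding the signed patterns $1\ol2$, $\ol21$, $\ol2\ol1$, most of which index singular Schubert varieties. For the first class we also give two explicit coloring formulas. These extend to generic parameters the evaluations found by Skandera at $q=Q=1$, and prove his conjecture that the evaluations depend only on the isomorphism class of a type-$\BC$ indifference graph.
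\end{abstract}
\maketitle

\section{Introduction}

A basic problem about a Hecke algebra is to evaluate its characters at the Kazhdan--Lusztig basis elements $\wtc w=\sum_{v\le w}P_{v,w}(q)T_v$. For the symmetric group $\sn$, Haiman \cite[Lem.\,1.1]{Hai} showed that every irreducible character takes values in $\mathbb N[q]$ at these elements. When $w$ avoids the patterns $3412$ and $4231$, the values are the Schur coefficients of a chromatic quasisymmetric function \cite{CHSS}, \cite{SW}.

For the hyperoctahedral group $\bn$, consider the Hecke algebra $H_n(q,Q)$ in which $T_0$ has eigenvalues $Q,-1$ and $T_1,\dots,T_{n-1}$ have eigenvalues $q,-1$. Its irreducible characters $\chi^{\lambda,\mu}$ are indexed by bipartitions. We define $\wtc w$ by the formula above, so that $Q=q$ gives the usual Kazhdan--Lusztig basis. Haiman's result fails already in $\mfb2$:
\begin{equation}\label{eq:neg}
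 \chi^{\emptyset,2}(\wtc{1\ol2})=-q-q^2,\qquad
 \chi^{11,\emptyset}(\wtc{\ol2\ol1})=-Q-Q^2 .
\end{equation}
Skandera \cite[Thms.\,9.6, 9.8]{Sk} proved that when $w\in\bn$ avoids $3412$ and $4231$, the values at $q=Q=1$ count marked bitableaux, or marked colorings of a graph $\Gamma(w)$. He asked for $q$-analogs \cite[Probs.\,9.11, 11.5]{Sk}, and conjectured that the values at $Q=q$ depend only on the isomorphism class of $\Gamma(w)$ \cite[Conj.\,10.6]{Sk}.

Several later papers are close to these questions. Hobbs, Parisi, Skandera, and Wang \cite{HPSW} expanded products of parabolic Kazhdan--Lusztig elements in the natural basis. Brosnan, Hong, and Lee \cite{BHL} and Trinh \cite{Tr} showed that Lusztig's Fourier pairing turns the character values into intersection cohomology characters of Lusztig varieties. Jeong and Lee \cite{JL} gave a coloring formula and a positivity theorem for the corresponding Hessenberg characters in type $\mathsf C$. These positivity results concern the Fourier transform of the values. By \eqref{eq:neg}, they do not carry over to the values themselves. Our main result is the following.

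\begin{thm}\label{t:main}
Suppose that $w\in\bn$ satisfies one of these conditions:
\begin{enumerate}
\item $w$ avoids the patterns $3412$ and $4231$;
\item $w$ or $w^{-1}$ avoids the signed patterns $1\ol2$, $\ol21$, $\ol2\ol1$.
\end{enumerate}
Then $\chi^{\lambda,\mu}(\wtc w)\in\mathbb N[q,Q]$ for all bipartitions $(\lambda,\mu)$ of $n$.
\end{thm}

There are $\sum_k n!/k!$ elements avoiding the three signed patterns. They include all of $\sn$, so the theorem contains Haiman's. The two elements in \eqref{eq:neg} are the only elements of $\mfb2$ not covered.

For $w$ as in (1), Theorem~\ref{t:color} expresses all character values as a weighted sum over Skandera's marked colorings. Theorem~\ref{t:signed} gives a subtraction-free formula for a basis of induced characters. Theorem~\ref{t:main} implies that a statistic as requested in \cite[Prob.\,11.5]{Sk} exists. We do not obtain a direct combinatorial description of it when $\Gamma(w)$ has two or more grounded vertices.

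Sections~\ref{s:hecke}--\ref{s:color} contain the coloring formulas. In Section~\ref{s:shuffle} we factor the first of them in a shuffle algebra, and in Section~\ref{s:coh} we realize the product by a perverse coherent sheaf. In Section~\ref{s:kron} we attach to $\wtc w$ a positive combination of canonical basis elements for the Kronecker quiver. A theorem of Finkelberg and Fujita \cite{FF} allows us to pair the two. Section~\ref{s:main} completes the proofs, and Section~\ref{s:open} lists open problems.

\section{Hecke algebras and grounded graphs}\label{s:hecke}

We compose signed permutations as functions and write $\ol a=-a$. Ordinary patterns refer to the word $w_{\ol n}\cdots w_{\ol1}w_1\cdots w_n$, and signed patterns to $w_1\cdots w_n$. For finite sets of variables $a,b$, put
\[
 \zeta(a,b)=\prod_{i,j}\frac{a_i-qb_j}{a_i-b_j}.
\]

\subsection{Characters}
Let $H_n(q)\subset H_n(q,Q)$ be generated by $T_1,\dots,T_{n-1}$. The commuting elements $L_1=T_0$, $L_{i+1}=q^{-1}T_iL_iT_i$ present $H_n(q,Q)$ as a quotient of the affine Hecke algebra $\widehat H_n$ of type $\mathsf A$. The span of the elements $L^\epsilon T_v$, with $\epsilon\in\{0,1\}^n$ and $v\in\sn$, is an $H_n(q)$-subbimodule of $\widehat H_n$ that maps isomorphically onto $H_n(q,Q)$ \cite{AK}. We use it to lift elements of $H_n(q,Q)$ to $\widehat H_n$.

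Let $V^\lambda(z)$ be the irreducible $H_{|\lambda|}(q)$-module with character $\chi_q^\lambda$, extended to $\widehat H_{|\lambda|}$ by $L_1=z$. Let $\times$ denote induction product. Then $\chi^{\lambda,\mu}$ is the character of $V^\lambda(Q)\times V^\mu(-1)$. Its values at the $T_v$ lie in $\mathbb Z[q,Q]$ and are unchanged by $v\mapsto v^{-1}$ \cite{GP}. Put $\St_m(z)=V^{1^m}(z)$. On this module $L_i$ acts by $q^{1-i}z$. For $N\ge\ell(\lambda)$, the Zelevinsky--Tadi\'c formula \cite{LM} states that in the Grothendieck group,
\begin{equation}\label{eq:JT}
 V^{\lambda^\top}(z)=\sum_{\sigma\in\mfs N}\sgn(\sigma)\,
 \St_{\alpha_1}(z)\times\St_{\alpha_2}(qz)\times\cdots\times\St_{\alpha_N}(q^{N-1}z).
\end{equation}
Here $\alpha_c=\lambda_{\sigma(c)}-\sigma(c)+c$, and terms with some $\alpha_c<0$ are omitted.

Fix $N\ge n$ and variables $x=(x_1,\dots,x_N)$, $y=(y_1,\dots,y_N)$. Following \cite[\S11]{Sk}, we record all character values at an element $D$ in the generating function
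\[
 Y(D)=\sum_{\lambda,\mu}\chi^{\lambda^\top,\mu^\top}(D)\,s_\lambda(x)s_\mu(y).
\]

\subsection{Kazhdan--Lusztig elements}
Put $\Sigma_{[a,b]}=\sum_{v\in\mfs{[a,b]}}T_v$ and $\Pi_k=(1+L_1)\cdots(1+L_k)$. The element $\Pi_k$ commutes with $T_i$ for $i\neq k$.

\begin{lem}\label{l:factor}
We have $\Pi_k\Sigma_{[1,k]}=\sum_{v\in\mfb k}T_v$. If $w$ avoids $1\ol2$, $\ol21$, $\ol2\ol1$ and has $k$ negative letters, then $\wtc w=\Pi_k\wtc u$ for some $u\in\sn$ with $\wtc u\in\Sigma_{[1,k]}H_n(q)$.
\end{lem}
\begin{proof}
Left multiplication by $T_0$ scales $\Pi_k\Sigma_{[1,k]}$ by $Q$, and left multiplication by $T_1,\dots,T_{k-1}$ scales it by $q$. So it is a multiple of $\sum_{v\in\mfb k}T_v$. The trivial character equals $[k]_q!\prod_{i=0}^{k-1}(1+Qq^i)$ on both, which proves the first claim.

The negative letters of $w$ are $\ol1,\dots,\ol k$, in this order. Thus $w$ is the product of the longest element of $\mfb k$ and a permutation $u'\in\sn$ that is minimal in $\mfb ku'$. Let $u$ be the longest element of $\mfs ku'$. Then $\wtc u=\Sigma_{[1,k]}\sum_v P_{v,u}(q)T_v$, summed over minimal coset representatives, and hence
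\[
 \Pi_k\wtc u=\Big(\sum_{v'\in\mfb k}T_{v'}\Big)\sum_vP_{v,u}(q)T_v
 =\frac1{[k]_q!}\Big(\sum_{v'\in\mfb k}T_{v'}\Big)\wtc u .
\]
At $Q=q$, the middle expression satisfies the degree bounds defining $\wtc w$. The last one is bar-invariant after multiplication by $q^{-\ell(w)/2}$. So both equal $\wtc w$. The coefficients in the natural basis do not involve $Q$, so the equality holds for all $Q$.
\end{proof}

A \emph{grounded graph} $\Gamma$ is a graph on $[n]$ with a distinguished clique $[k]$, $k\geq0$, such that $[i,j]$ is a clique whenever $i<j$ are adjacent. The vertices $1,\dots,k$ are called \emph{grounded}. These objects are the partial Dyck paths of \cite{CM}. Each $J\subseteq[n]$ induces a grounded graph $\Gamma_J$. Let $m(i)$ be the largest vertex equal or adjacent to $i$, and define
\[
 C_\Gamma=\sum_{v\in\sn,\ v(i)\le m(i)\ \forall i}T_v\ \in\ \Sigma_{[1,k]}H_n(q).
\]
This is $\wtc u$ for a $312$-avoiding permutation $u$ \cite[\S3]{Hai}.

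If $w\in\bn$ avoids $3412$ and $4231$, then $\wtc w=\sum_{v\le w}T_v$ \cite[\S3]{Sk}. The type-$\BC$ indifference graph $\Gamma(w)$ of \cite[\S8]{Sk} is the grounded graph in which $i,j$ are adjacent when $(i\,j)(\ol i\,\ol j)\le w$, and $i$ is grounded when $(\ol i\,i)\le w$.

\begin{lem}\label{l:rec}
Let $w\in\bn$ avoid $3412$ and $4231$, and suppose it is not the longest element. Then there are $d\in[n]$ and $w'\in\mfb{n-1}$ avoiding these patterns with the following properties. The graph $\Gamma(w)$ is $\Gamma(w')$ with a new ungrounded vertex $n$ adjacent to $d,\dots,n-1$. Moreover, $\wtc{w'}$ is right divisible by $\Sigma_{[d,n-1]}$ and
\[
 \wtc w=\wtc{w'}\Sigma_{[d,n]}/[n-d]_q!,
\]
or the same holds with left and right exchanged.
\end{lem}
\begin{proof}
By Gasharov's lemma on permutations avoiding $3412$ and $4231$ \cite{Ga}, after possibly inverting $w$ we have $n=w_d>\cdots>w_n$ for some position $d$. If $d<0$, then the smallest letter $\ol n$ lies in this run, which forces $d=\ol n$. Then $w$ is the longest element. So $d>0$.

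Delete $n$ and $\ol n$ to get $w'$. Then $w=w's_{n-1}\cdots s_d$, and $w'$ has right descents $s_d,\dots,s_{n-2}$. The subword property gives
$[e,w]=[e,w']\cdot\{e,\,s_{n-1},\dots,\,s_{n-1}\cdots s_d\}$, and all claims follow.
\end{proof}

The next lemma is a version of the product formula studied by Bump and Nakasuji \cite{BN}.

\begin{lem}\label{l:diag}
Let $M$ be an $\widehat H_n$-module with a basis of joint eigenvectors for the $L_i$, and suppose that each weight $z=(z_1,\dots,z_n)$ has distinct coordinates. Let $w$ avoid $3412$ and $4231$, and let $\Gamma=\Gamma(w)$ have $k$ grounded vertices. Then $\wtc w$ and $\Pi_kC_\Gamma$ both have trace
\[
 \sum_{z}\ \prod_{i\le k}(1+z_i)\prod_{i<j\text{ adjacent}}\zeta(z_i,z_j)
\]
on $M$, where $z$ runs over the weights with multiplicity.
\end{lem}
\begin{proof}
Embed $\widehat H_n$ in the crossed product of $\sn$ with the rational functions of $L$, by $1+T_i\mapsto(1+s_i)\zeta(L_i,L_{i+1})$. Then
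$\Sigma_{[a,b]}=\big(\sum_{v\in\mfs{[a,b]}}v\big)\prod_{a\le i<j\le b}\zeta(L_i,L_j)$ \cite[\S5.5]{Mac}.
An intertwiner indexed by $v\ne e$ changes every weight of $M$. So a trace on $M$ is the sum over the weights of the coefficient of $e$.

We claim that this coefficient in $\wtc w$ is $\Pi_k\prod\zeta(L_i,L_j)$, the product being over the edges. For the longest element, use Lemma~\ref{l:factor}. Otherwise use Lemma~\ref{l:rec}. The part of $\Sigma_{[d,n]}$ supported on $\mfs{n-1}$ is $\Sigma_{[d,n-1]}\Delta=\Delta\Sigma_{[d,n-1]}$, where $\Delta=\prod_{i=d}^{n-1}\zeta(L_i,L_n)$. So the part of $\wtc w$ supported on $\mfs{n-1}$ is $\wtc{w'}\Delta$ or $\Delta\wtc{w'}$, and the claim follows by induction. Applied to $u\in\sn$ with $\wtc u=C_\Gamma$, the claim also gives the statement for $\Pi_kC_\Gamma$.
\end{proof}

\section{Combinatorial trace evaluations}\label{s:color}

\subsection{Marked colorings}
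As in \cite[\S8.2]{Sk}, a \emph{marked coloring} $\kappa$ of $\Gamma$ is a proper coloring by $\pm1,\dots,\pm N$ in which the grounded vertices have positive colors, and some of them are starred. Its monomial $x^\kappa y^\kappa$ has a factor $x_c$ for each vertex of color $c>0$ and a factor $y_c$ for each vertex of color $\ol c$.

Let $S(\kappa)\subseteq[N]$ be the set of colors of the starred vertices. Order the colors in three groups: first the positive colors outside $S(\kappa)$, then the negative colors, then $S(\kappa)$. Order each group by absolute value. Let $\asc(\kappa)$ be the number of edges $i<j$ for which $\kappa(i)$ precedes $\kappa(j)$. Write $x_S=\{x_c\mid c\in S\}$.

\begin{thm}\label{t:color}
Let $w\in\bn$ avoid $3412$ and $4231$, and let $\Gamma=\Gamma(w)$ have $k$ grounded vertices. Then
\begin{equation}\label{eq:color}
 Y(\wtc w)=Y(\Pi_kC_\Gamma)=\sum_{\kappa}Q^{|S|}\,q^{\binom{|S|}2+\asc(\kappa)}\,\zeta(x_S,x_{S^c})\,x^\kappa y^\kappa,
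\end{equation}
where $\kappa$ runs over the marked colorings of $\Gamma$ and $S=S(\kappa)$.
\end{thm}

At $q=Q=1$ every weight is $1$, and we recover \cite[Thm.\,11.4]{Sk} term by term. The second equality holds for every grounded graph, by the same proof.

\begin{proof}
Let $\Psi_\alpha$ be the trace of either element on
$\St_{\alpha_1}(z_1)\times\cdots\times\St_{\alpha_N}(z_N)\times M'$.
Suppose first that $M'$ is a product of further modules $\St$, and that all parameters are independent variables. The weights then correspond to colorings of $[n]$, with one color for each factor: the $a$th vertex of color $c$ has coordinate $q^{1-a}z_c$. Apply Lemma~\ref{l:diag}. An improper coloring has two adjacent vertices that are consecutive in their color class, so it contributes $0$.

In a proper coloring at most one grounded vertex has color $c$. Hence the polynomial $\Psi_\alpha$ has degree at most $1$ in each $z_c$. To find the coefficient of $z_S=\prod_{c\in S}z_c$, divide by $z_S$, send $z_c\to\infty$ for $c\in S$, and send $z_c\to0$ for $c\in[N]\smallsetminus S$. Do this so that $z_c/z_{c'}\to0$ for $c<c'$ in the same group. The factor $\zeta(a,b)$ tends to $q$ if $a/b\to0$, and to $1$ if $b/a\to0$. We obtain
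\begin{equation}\label{eq:psi}
 \Psi_\alpha=\sum_{S\subseteq[N]}z_S\sum_{J,\kappa}q^{\asc(\kappa)}\,
 \mathrm{tr}\big(\Pi_{|J\cap[k]|}C_{\Gamma_J},M'\big).
\end{equation}
Here $\kappa$ is a proper coloring of $\Gamma_{J^c}$ of type $\alpha$ that uses each color of $S$ on a grounded vertex. Ascents are counted with $J$ treated as a single color lying between $S^c$ and $S$.

Both sides of \eqref{eq:psi} are polynomial in the parameters of $M'$. By \eqref{eq:JT} we may therefore take $M'=V^{\mu^\top}(-1)$. The trace on the right is then $0$ if $J$ contains a grounded vertex, because $1+L_1$ acts by $0$. Otherwise it is $\chi_q^{\mu^\top}(C_{\Gamma_J})$, the coefficient of $s_\mu$ in the chromatic quasisymmetric function of $\Gamma_J$ \cite[Thm.\,7.4]{CHSS}. Multiplying by $x^\alpha s_\mu(y)$ and summing over $\alpha$ and $\mu$ gives
\[
 \sum_Sz_S\Phi_S,\qquad\text{where }\ \Phi_S=\sum_{S(\kappa)=S}q^{\asc(\kappa)}x^\kappa y^\kappa .
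\]
The trace $\Psi_\alpha$ is invariant under permutations of the pairs $(\alpha_c,z_c)$. So permuting $x$ by $\sigma$ sends $\Phi_S$ to $\Phi_{\sigma S}$.

Now put $z_c=Qq^{c-1}$ and $a(x)=\prod_{c<c'}(x_c-x_{c'})$. By \eqref{eq:JT} and the bialternant formula,
\[
 Y=\frac1{a(x)}\sum_{\sigma\in\mfs N}\sgn(\sigma)\prod_cx_{\sigma(c)}^{N-c}\sum_S z_{\sigma^{-1}S}\,\Phi_S .
\]
For $|S|=r$, the coefficient of $\Phi_S$ is $Q^rq^{r(N-1)}a(x')/a(x)$, where $x'$ is obtained from $x$ by dividing the variables in $x_S$ by $q$. This equals $Q^rq^{\binom r2}\zeta(x_S,x_{S^c})$.
\end{proof}

\subsection{Signed colorings}
Let $\xi^{\lambda,\mu}$ be the character induced from the parabolic subalgebra $H_{|\mu|}(q,Q)\otimes H_\lambda(q)$, where the second factor acts by the sign character. The first factor acts by the induced sign character of type $\mathsf A$ and shape $\mu$, extended by $T_0\mapsto-1$. The Frobenius characteristic of $\xi^{\lambda,\mu}$ is $e_\lambda(x,y)e_\mu(y)$, so these characters form a $\mathbb Z$-basis of the character group.

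Consider the colors $\ol N<\cdots<\ol1<0_1<\cdots<0_N<1<\cdots<N$, and call the colors $0_c$ \emph{neutral}. A word $\kappa_1\cdots\kappa_n$ has \emph{type} $(\lambda,\mu)$ if $\lambda_c$ of its letters are $c$ or $\ol c$, and $\mu_c$ of them are $0_c$. It is a \emph{signed coloring} of $\Gamma$ if adjacent vertices have different colors, and the grounded vertices have nonneutral colors with distinct absolute values. Let $\mathrm{neg}(\kappa)$ be the number of grounded vertices with negative colors, and put
\[
 \inv(\kappa)=\#\{i<j\text{ adjacent}\mid\kappa_i>\kappa_j\}+\#\{i<j\le k\mid\ol{\kappa_i}>\kappa_j\}.
\]
These colorings are variants of Zaslavsky's \cite{Za}. Similar ones appear in the formula of \cite{JL} for Hessenberg characters.

\begin{thm}\label{t:signed}
If $w\in\bn$ avoids $3412$ and $4231$, then
\[
 \xi^{\lambda,\mu}(\wtc w)=\sum_\kappa q^{\inv(\kappa)}Q^{\mathrm{neg}(\kappa)},
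\]
where $\kappa$ runs over the signed colorings of $\Gamma(w)$ of type $(\lambda,\mu)$.
\end{thm}
\begin{proof}
The induced module has a basis $\{v_\kappa\}$ indexed by all words of type $(\lambda,\mu)$. For $i>0$, the vector $T_iv_\kappa$ is $v_{\kappa s_i}$, $-v_\kappa$, or $qv_{\kappa s_i}+(q-1)v_\kappa$ according as $\kappa_i$ is less than, equal to, or greater than $\kappa_{i+1}$. The vector $T_0v_\kappa$ is $v_{\kappa s_0}$, $-v_\kappa$, or $Qv_{\kappa s_0}+(Q-1)v_\kappa$ according as $\kappa_1$ is positive, neutral, or negative.

We claim that the diagonal entry of $\wtc w$ at $\kappa$ is $q^{\inv(\kappa)}Q^{\mathrm{neg}(\kappa)}$ for a signed coloring, and $0$ otherwise. Let $w$ be the longest element. If $\kappa$ is not a signed coloring, then some generator acts by $-1$ on the sorted word without negative letters in the orbit of $\kappa$, so $\wtc wv_\kappa=0$. Otherwise $\wtc wv_\kappa$ is $q^{\inv(\kappa)}Q^{\mathrm{neg}(\kappa)}$ times the sum of the basis vectors in the orbit.

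For other $w$, use Lemma~\ref{l:rec}. By the same calculation, the part of $\Sigma_{[d,n]}$ that preserves the last letter is $\Sigma_{[d,n-1]}\Delta=\Delta\Sigma_{[d,n-1]}$, where $\Delta$ is now diagonal. Its entry at $\kappa$ is $0$ if $\kappa_n\in\{\kappa_d,\dots,\kappa_{n-1}\}$, and is $q^{\#\{d\le i<n\,\mid\,\kappa_i>\kappa_n\}}$ otherwise. Since $\wtc{w'}$ preserves the last letter, the claim follows by induction.
\end{proof}

\section{A factorization in a shuffle algebra}\label{s:shuffle}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q)$ in an alphabet $W$. Let $\cA_k$ be the space of symmetric Laurent polynomials in $\tau_1,\dots,\tau_k$ over $\Lambda$. Give $\cA=\bigoplus_k\cA_k$ the associative shuffle product
\[
 (f*g)[W;\tau]=\sum_{I\sqcup J}f[W;\tau_I]\;g[W+(q-1)\tau_I;\tau_J]\;\zeta(\tau_I,\tau_J),
\]
where the substitution is plethystic. Let $1_k\in\cA_k$ be the constant function $1$, and let $P_m=\tau_1^{m-1}\in\cA_1$. With $p_j\in\Lambda$ the power sums, we have
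\begin{equation}\label{eq:rel}
 P_m*p_j-p_j*P_m=(q^j-1)P_{m+j},\qquad P_m*P_{m+1}=q\,P_{m+1}*P_m .
\end{equation}
Define the series
\begin{equation}\label{eq:AB}
 A(z)=\sum_je_jz^j,\qquad
 B(z)=\frac z{q-1}\big(qA(z)*P_1-P_1*A(z)\big),
\end{equation}
so that $B(z)=zA(z)/(1+z\tau_1)$. Write $A(x)=\prod_cA(x_c)$. In imitation of \eqref{eq:color}, put
\begin{equation}\label{eq:Y}
 \cY=\sum_{S\subseteq[N]}Q^{|S|}q^{\binom{|S|}2}\zeta(x_S,x_{S^c})
 \prod_{c\notin S}\big(A(x_c)+B(x_c)\big)*A(y)*\prod_{c\in S}B(x_c),
\end{equation}
where the products use $*$ and are taken in increasing order of $c$. Finally, for $f\in\Lambda$ define
\[
 D_k(u)f=\sum_{r=0}^ku^rq^{\binom r2}\,1_{k-r}*f*1_r\ \in\cA_k[u].
\]

\begin{prop}\label{p:factor}
The component of $\cY$ in $\cA_k$ is $\sum_{\lambda,\mu}\Theta_{\lambda,\mu}\,s_{\lambda^\top}(x)s_{\mu^\top}(y)$, where
\[
 \Theta_{\lambda,\mu}=\frac{\big(D_k(-1)s_\lambda\big)\big(D_k(Q)s_\mu\big)}{(q-1)^k\,\tau_1\cdots\tau_k}
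\]
and the numerator is an ordinary product of polynomials.
\end{prop}
\begin{proof}
The substitution $W\mapsto W+(q-1)\tau$ multiplies $A(x)$ by
$\Omega(x,\tau)=\prod_{c,i}(1+qx_c\tau_i)/(1+x_c\tau_i)$.
For any set $x$ of variables and any $k$-element set $\tau$, define
\[
 g(x;\tau)=\frac1{(q-1)^k\tau_1\cdots\tau_k}\sum_{J\subseteq[k]}(-1)^{|J|}q^{\binom{|J|}2}\,\Omega(x,\tau_{J^c})\,\zeta(\tau_{J^c},\tau_J).
\]
Then $M_k(x):=A(x)g(x;\tau)$ equals $D_k(-1)A(x)/((q-1)^k\tau_1\cdots\tau_k)$.

Adjoin a variable $t$ to $\tau$ and regard $g$ as a function of $t$. It has no pole at $t=\tau_i$, by symmetry. It has no pole at $t=0$, because the terms for $J$ and $J\cup\{t\}$ cancel there. It vanishes at infinity. Its remaining poles are simple and lie at $t=-1/x_c$, where $\zeta(t,\tau_J)=\Omega(x_c,\tau_J)$. Partial fractions give
\begin{equation}\label{eq:grec}
 g(x;\tau,t)=\sum_c\zeta(x_c,x\smallsetminus x_c)\,\frac{x_c}{1+x_ct}\,\Omega(x_c,\tau)\,g(x\smallsetminus x_c;\tau).
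\end{equation}
In particular $g(x;\tau)=0$ if $|\tau|>|x|$, and $g(z;t)=z/(1+zt)$ for single variables. We also have
\begin{equation}\label{eq:gsplit}
 g(x;\tau',\tau'')=\sum_{|S|=|\tau''|}\zeta(x_S,x_{S^c})\,g(x_{S^c};\tau')\,\Omega(x_S,\tau')\,g(x_S;\tau'').
\end{equation}
To see this, apply \eqref{eq:grec} to one variable of $\tau''$ and use induction on $|\tau''|$. Then collect the terms with a given $S$ by applying \eqref{eq:grec} to $g(x_S;\tau'')$.

Let $\mathcal E$ and $\mathcal E'$ be the formal series whose components in $\cA_k$ are $1/((q-1)^k\tau_1\cdots\tau_k)$ and $(-1)^kq^{\binom k2}/((q-1)^k\tau_1\cdots\tau_k)$. Then $\sum_kM_k(x)=\mathcal E*A(x)*\mathcal E'$. Taking $x$ empty gives $\mathcal E*\mathcal E'=1$. Taking one variable gives $\mathcal E*A(z)*\mathcal E'=A(z)+B(z)$. Conjugation is multiplicative, so
\[
 \prod_{c\notin S}\big(A(x_c)+B(x_c)\big)=\sum_kM_k(x_{S^c}),\qquad
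 \prod_{c\in S}B(x_c)=M_{|S|}(x_S).
\]
By \eqref{eq:gsplit}, the terms of \eqref{eq:Y} with $|S|=r$ therefore contribute to $\cA_k$ the element
\[
 Q^rq^{\binom r2}M_k(x)\sum_{|J|=r}A(y)\,\Omega(y,\tau_{J^c})\,\zeta(\tau_{J^c},\tau_J).
\]
The sum over $r$ is $M_k(x)\cdot D_k(Q)A(y)$. Now use $A(x)=\sum_\lambda s_\lambda[W]s_{\lambda^\top}(x)$.
\end{proof}

\section{Perverse coherent sheaves}\label{s:coh}

\subsection{The affine Grassmannian}
Let $W$ now also denote $\mathbb C^d$, and let $\Gr$ be the affine Grassmannian of $GL_d$. Let $K$ be its $GL_d[[t]]\rtimes\mathbb C^\times$-equivariant coherent Grothendieck group, tensored with $\mathbb Q(q^{1/4})$, where $q$ is the loop-rotation weight of $t$. It is a ring under convolution. Let $\Gr^k$ be the variety of lattices $L\subseteq W[[t]]$ of colength $k$. It carries the tautological bundle $\cT=W[[t]]/L$.

We use the middle perverse $t$-structure of \cite{AB}, shifted on each component so that $\cO_{\Gr^k}$ is perverse. The shift $k(d-1)/2$ is linear in $k$, so it respects convolution. Call a class in $K$ \emph{positive} if it is an $\mathbb N[q^{\pm1/4}]$-linear combination of classes of simple perverse coherent sheaves. Define
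\[
 \sfr:\cA\to K,\qquad \sfr(f)=f[W;\cT]\cdot[\cO_{\Gr^k}]/[k]_q!\quad(f\in\cA_k).
\]

We will compute in a smooth ambient space. Write $\cT$ also for $\mathbb C^k$, and put
\[
 \cX=\{(\xi,\iota)\in\mathrm{End}(\cT)\times\mathrm{Hom}(W,\cT)\mid \xi\cT+\iota W=\cT\}.
\]
Let $\mathbb G$ be the group generated by $GL(\cT)\times GL(W)$, the scaling of $\xi$, and the translations $\iota\mapsto\iota+\xi\psi$ for $\psi\in\mathrm{Hom}(W,\cT)$. The locus $\cX^{\mathrm{nil}}$ where $\xi$ is nilpotent is cut out by a regular sequence of weights $q,\dots,q^k$. Its $\mathbb G$-orbits are given by the Jordan type of $\xi$, and $\cX^{\mathrm{nil}}/GL(\cT)=\Gr^k$. The action of $GL_d[[t]]$ on $\Gr^k$ factors through the groupoid defined by $\mathbb G$. So a $\mathbb G$-equivariant perverse coherent sheaf on $\cX^{\mathrm{nil}}$ has a positive class in $K$. Restriction after direct image to $\cX$ is multiplication by $(1-q)^k[k]_q!$. Therefore:
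\begin{equation}\label{eq:class}
\begin{minipage}{0.85\textwidth}
a complex supported on $\cX^{\mathrm{nil}}$ whose class on $\cX$ is $(1-q)^kf[W;\cT]$ has class $\sfr(f)$ in $K$.
\end{minipage}
\end{equation}

Let $\pi_i:\cX_i\to\cX$ parametrize the $\xi$-stable subspaces $\cS\subseteq\cT$ of codimension $i$. This is a smooth base change of a partial Grothendieck--Springer map. So $\cX_i$ is smooth, and the relative canonical bundle is trivial up to a power of $q$. On $\cX_i$ we have the equivariant rank-$d$ bundle
\[
 W_i=\ker\big(\xi+\iota:\ q\,(\cT/\cS)\oplus W\to\cT/\cS\big),
\]
of class $W+(q-1)\cT/\cS$. By the Koszul resolution of $\cX_i$ in a Grassmann bundle and localization, $\pi_{i*}$ sends $f[W;\cT/\cS]\,g[W_i;\cS]$ to $f*g$.

The convolution variety of $\Gr^i$ and $\Gr^{k-i}$ is cut out of $\cX_i/GL(\cT)$ by the coefficients of the characteristic polynomials of $\xi$ on $\cS$ and $\cT/\cS$. Their Koszul class is $(1-q)^k[i]_q![k-i]_q!$. On this variety $W_i=L'/tL'$, where $L'$ is the intermediate lattice. It follows from \eqref{eq:class} that $\sfr$ is a ring homomorphism.

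\subsection{A dimension estimate}
For $\xi\in\mathrm{End}(\cT)$, let $m_1,m_2,\dots$ be the column lengths of its Jordan partitions, taken over all eigenvalues. Put $b(\xi)=\sum_a\binom{m_a}2$. The centralizer of $\xi$ has dimension $k+2b(\xi)$. Let $\delta_i(\xi)$ be the dimension of the fiber of $\pi_i$.

\begin{lem}\label{l:dim}
For all $i,j$ we have $\delta_i\le b$ and $\delta_i+\delta_j\le b+\min(i,k-i)$.
\end{lem}
\begin{proof}
Consider the stable subspaces isomorphic to a given $\mathbb C[\xi]$-module, with column lengths $m_a-i_a$. Here $0\le i_a\le m_a$ and $\sum i_a=i$. They are parametrized by embeddings modulo automorphisms, so they form a variety of dimension $\sum i_a(m_a-i_a)$. This is at most $b$. For $0\le i,j\le m$ we have
\[
 i(m-1-i)+j(m-j)\le\Big\lfloor\frac{(m-1)^2}4\Big\rfloor+\Big\lfloor\frac{m^2}4\Big\rfloor=\binom m2 .
\]
Summing over the columns gives $\delta_i+\delta_j\le b+i$. Replacing each $i_a$ by $m_a-i_a$ gives $\delta_i+\delta_j\le b+k-i$.
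\end{proof}

\subsection{Positivity}
Let $\cP_i^\lambda=R\pi_{i*}S_\lambda(W_i)$, where $S_\lambda$ is the Schur functor. Its class is $1_i*s_\lambda*1_{k-i}$. Up to a power of $q$, its dual is $R\pi_{i*}S_\lambda(W_i^*)$. Thus near any point,
\begin{equation}\label{eq:amp}
 \cP_i^\lambda\ \text{ and }\ (\cP_i^\lambda)^\vee\ \text{ have no cohomology above degree }\delta_i(\xi).
\end{equation}
The next construction is modeled on Rickard complexes, and in particular on Vera's categorified adjoint action \cite{Ve}.

\begin{lem}\label{l:M}
There is a $\mathbb G$-equivariant complex $\cM$ on $\cX$ that is supported on $\cX^{\mathrm{nil}}$ and is an iterated extension of the objects $q^{\binom{k-i}2}\cP_i^\lambda[i]$, $0\le i\le k$.
\end{lem}
\begin{proof}
Write $\cP_i=\cP_i^\lambda$. The locus in $\cX$ with a given Jordan type and $e$ distinct eigenvalues has codimension $k+2b-e$. This exceeds $2b\ge\delta_i+\delta_j$ unless $\xi$ is regular semisimple. Hence $\cX_i\times_\cX\cX_j$ has the expected dimension and is Cohen--Macaulay, and each of its components dominates $\cX$. The complex $R\mathcal Hom(\cP_j,\cP_i)$ is the direct image of a vector bundle on this fiber product. Consequently $\mathrm{Ext}^{<0}(\cP_j,\cP_i)=0$, and a morphism $\cP_j\to\cP_i$ is determined by its generic restriction.

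Consider the variety of stable flags $\cS'\subset\cS$ of codimensions $i+1$ and $i$. Its projections to $\cX_i$ and $\cX_{i+1}$ have trivial relative canonical bundles, so they have trace maps. Let $u$ be the eigenvalue of $\xi$ on $\cS/\cS'$. By the snake lemma, the natural map $W_{i+1}\to W_i$ is injective and its cokernel is killed by $u$. Pulling back, applying $S_\lambda$ of this map, and taking the trace defines
$\partial:\cP_{i+1}\to q^{k-i-1}\cP_i$.
For $a\ge|\lambda|$, using $u^a$ times the inverse map in the same way defines $\eta_a:\cP_i\to\cP_{i+1}$, if we forget the grading.

Suppose $\xi$ has distinct nonzero eigenvalues $u_1,\dots,u_k$. A section of $\cP_i$ is then a family $f_I\in S_\lambda(W)$ indexed by the $i$-subsets of $[k]$. With suitably normalized traces,
\[
 (\partial f)_I=\sum_{j\notin I}\frac{f_{I\cup j}}{\prod_{l\notin I\cup j}(u_j-u_l)},\qquad
 (\eta_af)_I=\sum_{j\in I}\frac{u_j^a\,f_{I\smallsetminus j}}{\prod_{l\in I\smallsetminus j}(u_j-u_l)} .
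\]
In $\partial^2$ and in $\partial\eta_a+\eta_a\partial$, the terms involving two distinct indices $j,j'$ cancel in pairs, since they carry the factors $1/(u_j-u_{j'})$ and $1/(u_{j'}-u_j)$. So
\[
 \partial^2=0,\qquad
 \partial\eta_a+\eta_a\partial=\sum_j\frac{u_j^a}{\prod_{l\ne j}(u_j-u_l)}=h_{a-k+1}(u_1,\dots,u_k).
\]
By the first paragraph, these identities hold on all of $\cX$.

Since the negative Ext groups vanish, the complex with terms $q^{\binom{k-i}2}\cP_i$ and differential $\partial$ has a convolution $\cM$ \cite[Lem.\,1.5]{Or}. The second page of the spectral sequence converging to the cohomology of $\cM$ is killed by $h_a(u_1,\dots,u_k)$ for all large $a$. These functions vanish simultaneously only when $\prod(1-u_jz)^{-1}$ is a polynomial in $z$, that is, only on $\cX^{\mathrm{nil}}$.
\end{proof}

\begin{thm}\label{t:perverse}
The coefficient of each power of $Q$ in $\sfr(\Theta_{\lambda,\mu})$ is positive.
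\end{thm}
\begin{proof}
The class of $\cM$ is $(-1)^kD_k(-1)s_\lambda$. Put
\[
 \cK=\cM\otimes^L\cP^\mu_{k-r}\otimes(\det\cT)^{-1}.
\]
This complex is supported on $\cX^{\mathrm{nil}}$. By \eqref{eq:class}, the coefficient of $Q^r$ in $\sfr(\Theta_{\lambda,\mu})$ is $q^{\binom r2}[\cK]$. We show that $\cK$ is perverse.

An orbit in $\cX^{\mathrm{nil}}$ has codimension $2b(\xi)$ there, and the duality functor is $\cK\mapsto\cK^\vee[k]$. So we must show that $\cK$ and $\cK^\vee[k]$ have no cohomology above degree $b(\xi)$ near that orbit. Up to twists, they are iterated extensions of the objects
\[
 \cP_i^\lambda\otimes^L\cP^\mu_{k-r}[i]\qquad\text{and}\qquad
 (\cP_i^\lambda)^\vee\otimes^L(\cP^\mu_{k-r})^\vee[k-i],
\]
respectively. By \eqref{eq:amp}, these have no cohomology above degrees $\delta_i+\delta_{k-r}-i$ and $\delta_i+\delta_{k-r}-(k-i)$. Both numbers are at most $b(\xi)$ by Lemma~\ref{l:dim}.

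Thus $\cK$ is a perverse coherent sheaf on an infinitesimal neighborhood of $\cX^{\mathrm{nil}}$. By \cite{AB} it has finite length, and its composition factors are simple perverse coherent sheaves on $\cX^{\mathrm{nil}}$ itself. Hence $[\cK]$ is positive.
\end{proof}

\section{The Kronecker quiver}\label{s:kron}

In this section we work with $\ell$-adic complexes in characteristic $p$. In point counts, $q$ denotes an arbitrary power of $p$. We record semisimple complexes in their split Grothendieck group, where the shift $[-1]$ acts by $q^{1/2}$. The class of a pure complex of weight $0$ is determined by its trace functions over all $\mathbb F_q$ \cite{BBD}. So a $\mathbb Z[q]$-linear relation among such trace functions, valid for all $q$, holds among the classes.

\subsection{The dual canonical basis}
Let $E_{n,k}$ be the space of Kronecker representations $\alpha,\beta:\mathbb F^n\to\mathbb F^{n-k}$, and let $E^\circ_{n,k}$ be the open set where both maps are surjective. A point of $E^\circ_{n,k}$ is isomorphic to $P\oplus R_g$. Here $R_g=(1,g)$ for some $g\in GL_l$, and $P$ is a sum of $k$ indecomposable preinjective representations $I_m\in E_{m,1}$. We use the following facts \cite{Lu92}, \cite{Sc}, \cite{Lu81}.

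\begin{enumerate}
\item Lusztig's simple perverse sheaves on the spaces $E_{n,k}$ form the canonical basis of $\cU=U^+_{q^{1/2}}(\widehat{\mathfrak{sl}}_2)$. The coproduct is given by the restriction functor, which preserves purity \cite{Br}. Identities in $\cU$ and its dual may be checked on trace functions.
\item The nonzero restrictions of these sheaves to $E^\circ_{n,k}$ are the complexes $\IC(P,\lambda)$. Here $\IC(P,\lambda)$ extends the local system $\chi^\lambda$ on the set of all $P\oplus R_g$ with $g$ regular semisimple. We place that local system in degree $0$.
\item The trace function of $\IC(0,\lambda)$ is the unipotent character of $GL_n(\mathbb F_q)$ that corresponds to $\chi_q^\lambda$ in the space of functions on complete flags.
\end{enumerate}

Let $\cU^*$ be the graded dual of $\cU$, with scalars extended to $\mathbb Q(q^{1/4})$. We normalize its product $*$ to be dual to the following restriction. For a function $f$, and $M\in E_{n_1,k_1}$ and $M'\in E_{n_2,k_2}$, put
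\[
 (\mathrm{Res}\,f)(M,M')=q^{k_1(n_2-k_2)}\cdot\big(\text{average of $f$ over }\mathrm{Ext}^1(M,M')\big).
\]
The exponent differs from Lusztig's by a symmetric bilinear form. So this normalization only rescales the weight spaces by powers of $q^{1/4}$. The functionals that depend only on the restriction to $E^\circ$ form a subalgebra, since $E^\circ$ is closed under extensions.

In this subalgebra let $P_m$ be dual to $\IC(I_m,\emptyset)$, and let $s_\lambda$ be dual to $\IC(0,\lambda)$. Then $P_m$ is evaluation at $I_m$, and is a dual root vector up to a power of $q^{1/4}$. The $s_\lambda$ span a copy of $\Lambda$, as one sees by restricting the local systems to Young subgroups. In this copy, $p_j$ is evaluation at $R_g$ for any $g\in GL_j$ with irreducible characteristic polynomial.

The relations \eqref{eq:rel} hold for these elements. Indeed, $\mathrm{Ext}^1(R_g,I_m)=0$, while $\mathrm{Ext}^1(I_m,R_g)$ has $q^j$ elements and each nonzero one has middle term $I_{m+j}$. There are no nonsplit extensions between $I_m$ and $I_{m+1}$.

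\begin{prop}\label{p:rho}
For each $d$ there is a $\mathbb Q(q^{1/4})$-algebra homomorphism $\varrho:\cU^*\to K$ with these properties.
\begin{enumerate}
\item[(a)] In a fixed weight and for large $d$, it sends distinct dual canonical basis elements to linearly independent classes of simple perverse coherent sheaves, up to powers of $q^{1/4}$.
\item[(b)] It agrees with $\sfr$ on $\Lambda$ and on all $P_m$.
\end{enumerate}
\end{prop}
\begin{proof}
We use two theorems. Kimura and Oya \cite[Thm.\,4.13]{KO} identify the localized quantum unipotent subgroup for $(s_0s_1)^d$ with a localization of a quotient of $\cU^*$, compatibly with dual canonical bases. The kernel of the quotient map annihilates the products of $2d$ alternating powers of the Chevalley generators. It is therefore zero in a fixed weight when $d$ is large. Cautis and Williams \cite{CW} identify the same algebra with $K$, sending its $2d$ dual root vectors to consecutive powers of $\cT$ on $\Gr^1$, up to twist. Finkelberg and Fujita \cite{FF} prove that this sends the dual canonical basis to the classes of the simple perverse coherent sheaves.

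We may compose the resulting map with the standard symmetries of $\cU^*$. We may also compose it with transposition in $GL_d((t))$, which inverts $\cT$ on $\Gr^1$, and with tensoring by the determinant line bundle. All of these preserve the bases up to twist. In this way we get a graded ring homomorphism $\varrho$ satisfying (a), with $\varrho(q)=q^{\pm1}$, such that $\varrho(P_m)=c_m\sfr(P_m)$ for $m\le2d$. The $c_m$ are powers of $q^{1/4}$. The ring $K$ is a domain, and is a localization of the subalgebra generated by these $2d$ classes.

The second relation in \eqref{eq:rel} forces $\varrho(q)=q$. Taking its commutator with $p_j$ gives
\begin{equation}\label{eq:rel2}
 P_{m+j}*P_{m+1}+P_m*P_{m+j+1}=q\,(P_{m+j+1}*P_m+P_{m+1}*P_{m+j}),
\end{equation}
both in $\cU^*$ and in $\cA$. The case $j=1$ shows that $c_mc_{m+2}=c_{m+1}^2$. After rescaling by the two gradings we may assume that all $c_m=1$.

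Let $m>2d$, assume (b) for $P_1,\dots,P_{m-1}$, and put $\epsilon=\varrho(P_m)-\sfr(P_m)$. By \eqref{eq:rel} and \eqref{eq:rel2} we have $\sfr(P_l)*\epsilon=q\,\epsilon*\sfr(P_l)$ for all $l<m$. Hence $a*\epsilon=q^k\epsilon*a$ for every class $a$ on the component containing $\Gr^k$. Taking $a=\epsilon$ gives $\epsilon=0$.

Finally, $\varrho(p_j)-\sfr(p_j)$ commutes with every $\sfr(P_m)$ by \eqref{eq:rel}, so it is central. It has weight $j$ for the center of $GL_d$. Conjugation by the class of the point $tW[[t]]$ therefore multiplies it by $q^{\pm j}$, and it must be $0$.
\end{proof}

\subsection{Sheaves attached to Kazhdan--Lusztig elements}
Let $h=\sum h_vT_v\in\Sigma_{[1,k]}H_n(q)$. For $(\alpha,\beta)\in E^\circ_{n,k}$, choose $g\in GL_n$ with $\beta=\alpha g$, and define
\[
 f_h(\alpha,\beta)=\sum_{F:\ F_k=\ker\alpha}h_{\mathrm{pos}(g^{-1}F,\,F)},
\]
where $F$ runs over complete flags and $\mathrm{pos}$ denotes relative position. The coefficient $h_v$ depends only on $\mfs kv$, and $g^{-1}F_i=\beta^{-1}\alpha F_i$ for $i\ge k$. So $f_h$ does not depend on the choice of $g$.

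If $h=\wtc u$, then $f_h$ is the trace function of a pure complex $\cF_u$ of weight $0$. To construct it, pull back the intersection complex of the Schubert variety of $u$ along the smooth map $(\alpha,\beta,F)\mapsto(\beta^{-1}\alpha F_{\ge k},F)$. Then push forward along the projective map that forgets $F$. For $h=C_\Gamma$ we write $f_\Gamma$ and $\cF_\Gamma$.

\begin{lem}\label{l:span}
For each $h\in\Sigma_{[1,k]}H_n(q)$ there are $c_\Gamma\in\mathbb Q(q)$, indexed by graphs with $k$ grounded vertices, such that $f_h=\sum c_\Gamma f_\Gamma$ and $Y(\Pi_kh)=\sum c_\Gamma Y(\Pi_kC_\Gamma)$.
\end{lem}
\begin{proof}
Both $h\mapsto f_h$ and $h\mapsto Y(\Pi_kh)$ kill $hT_i-T_ih$ for $1\le i\ne k$. For the first map, note that $f_h(\alpha,\beta)$ is a trace on the space of functions on flags, and that the projection onto $\{F_k=\ker\alpha\}$ commutes with these $T_i$. It therefore suffices to show that these commutators and the $C_\Gamma$ span $\Sigma_{[1,k]}H_n(q)$. We may check this at $q=1$.

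There the quotient by the commutators has a basis indexed by pairs of partitions $(\nu,\rho)$, as follows. From the cycle diagram of $v\in\sn$, delete the arrows ending in $[k]$. What remains is $k$ paths, of sizes $\nu$, and some cycles, of sizes $\rho$.

Given $(\nu,\rho)$, form $\Gamma$ from consecutive blocks of sizes $\nu^\top_1=k,\nu^\top_2,\dots$, making the union of any two consecutive blocks a clique. Then append disjoint cliques of sizes $\rho$. Suppose that a permutation occurring in $C_\Gamma$ has type $(\tilde\nu,\tilde\rho)$. The first $j$ vertices of each path lie in the first $j$ blocks, so $\sum_{i\le j}\tilde\nu^\top_i\le\sum_{i\le j}\nu^\top_i$ for all $j$. If $\tilde\nu=\nu$, then $\tilde\rho$ refines $\rho$. The type $(\nu,\rho)$ itself occurs. By triangularity, the $C_\Gamma$ span the quotient.
\end{proof}

For $k=0$, the following count is related to that of Gagnon \cite{Gag}. For $J\subseteq[n]$, let $\asc(J)$ be the number of edges $i<j$ with $i\notin J$ and $j\in J$.

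\begin{lem}\label{l:res}
We have $\mathrm{Res}\,f_\Gamma=\sum_{J\subseteq[n]}q^{\asc(J)}f_{\Gamma_{J^c}}\otimes f_{\Gamma_J}$.
\end{lem}
\begin{proof}
The function $f_\Gamma$ counts pairs of flags $F$, $F'$, with $\dim F'_i=\max(i-k,0)$, such that $\alpha F_i\subseteq F'_i$ and $\beta F_i\subseteq F'_{m(i)}$ for all $i$. Fix the diagonal blocks $M$, $M'$ of an extension with subrepresentation $M'$. Let $J$ be the set of indices at which the intersection of $F$ with $M'$ jumps. The induced flags on $M$ and $M'$ are counted by $f_{\Gamma_{J^c}}(M)f_{\Gamma_J}(M')$.

Let $a$ be the number of pairs $i<j$ with $i\notin J$ and $j\in J$, and let $a'$ be the number of these with $i>k$. Given induced flags have $q^{a+a'}$ lifts. For each lift, the conditions on the off-diagonal block of $\alpha$ have codimension $a'+k_1(n_2-k_2)$. Those on the off-diagonal block of $\beta$ have codimension $a-\asc(J)$. The average number of valid lifts is thus $q^{\asc(J)-k_1(n_2-k_2)}$.
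\end{proof}

Define $\widetilde\cY$ by the formulas \eqref{eq:AB} and \eqref{eq:Y}, read in $\cU^*$ instead of $\cA$.

\begin{prop}\label{p:pair}
Let $\wtc u\in\Sigma_{[1,k]}H_n(q)$. Then $\cF_u$ is a direct sum of shifts of complexes $\IC(P,\lambda)$, and $\langle\cF_u,\widetilde\cY\rangle=Y(\Pi_k\wtc u)$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:span} and purity, it suffices to treat $\wtc u=C_\Gamma$. For $k=0$, fact (3) gives
\begin{equation}\label{eq:kzero}
 [\cF_\Gamma]=\sum_\lambda\chi_q^\lambda(C_\Gamma)\,[\IC(0,\lambda)].
\end{equation}
For general $k$, let $\mathcal G$ be a simple summand of $\cF_\Gamma$. Choose $P$ so that the stratum $\{P\oplus R_g\mid g\in GL_l\}$ contains the generic point of its support. Since $\mathrm{Ext}^1(R_g,P)=0$, the pullback of $\cF_\Gamma$ along $g\mapsto P\oplus R_g$ is a shift of the pullback of $\mathrm{Res}\,\cF_\Gamma$ along $g\mapsto(R_g,P)$. By purity, Lemma~\ref{l:res} holds for the complexes. With \eqref{eq:kzero}, it shows that this pullback is a sum of shifts of complexes $\IC(0,\lambda)$. Hence $\mathcal G$ is a shift of some $\IC(P,\lambda)$.

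By \eqref{eq:kzero}, $\langle\cF_\Gamma,A(z)\rangle$ is $z^n$ if $\Gamma$ has no edges and $k=0$, and is $0$ otherwise. Next, $\langle\cF_\Gamma,B(z)\rangle$ vanishes unless $k=1$ and $\Gamma_{[2,n]}$ has no edges. In that case vertex $1$ has degree $\delta\le1$, and Lemma~\ref{l:res} gives the value $z^n(q-q^\delta)/(q-1)$. So $B(z)$ detects the edgeless graphs with one grounded vertex.

Applying Lemma~\ref{l:res} repeatedly to \eqref{eq:Y} now partitions the vertices into color classes. The result is the right side of \eqref{eq:color}.
\end{proof}

\section{The main theorem and an equivalence relation}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:color}, Lemma~\ref{l:factor}, and invariance under inversion, we may replace $\wtc w$ by $\Pi_k\wtc u$, where $\wtc u\in\Sigma_{[1,k]}H_n(q)$. Take $d$ large. By Proposition~\ref{p:rho}, $\varrho$ is injective in weight $(n,k)$ and $\varrho(\widetilde\cY)=\sfr(\cY)$. By Proposition~\ref{p:factor}, the component of $\widetilde\cY$ in this weight is therefore
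\[
 \sum_{\lambda,\mu}\widetilde\Theta_{\lambda,\mu}\,s_{\lambda^\top}(x)s_{\mu^\top}(y),
 \qquad\text{where }\ \varrho(\widetilde\Theta_{\lambda,\mu})=\sfr(\Theta_{\lambda,\mu}).
\]
By Theorem~\ref{t:perverse} and Proposition~\ref{p:rho}(a), $\widetilde\Theta_{\lambda,\mu}$ is an $\mathbb N[q^{\pm1/4},Q]$-linear combination of dual canonical basis elements. By Proposition~\ref{p:pair}, $[\cF_u]$ is an $\mathbb N[q^{\pm1/2}]$-linear combination of canonical basis elements, and
\[
 \chi^{\lambda,\mu}(\Pi_k\wtc u)=\langle\cF_u,\widetilde\Theta_{\lambda,\mu}\rangle\in\mathbb N[q^{\pm1/4},Q].
\]
The left side also lies in $\mathbb Z[q,Q]$.
\end{proof}

\begin{cor}\label{c:stat}
Let $w$ avoid $3412$ and $4231$. There is an $\mathbb N$-valued statistic $\mathrm{stat}$ on the marked colorings of $\Gamma(w)$ such that
\[
 Y(\wtc w)=\sum_\kappa Q^{|S(\kappa)|}q^{\mathrm{stat}(\kappa)}x^\kappa y^\kappa .
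\]
\end{cor}
\begin{proof}
By Theorem~\ref{t:main}, the coefficient of $Q^rx^\alpha y^\beta$ lies in $\mathbb N[q]$. By Theorem~\ref{t:color}, its value at $q=1$ is the number of marked colorings with monomial $x^\alpha y^\beta$ and $r$ stars.
\end{proof}

We finish by proving \cite[Conj.\,10.6]{Sk}, for arbitrary $Q$.

\begin{thm}
Let $v,w\in\bn$ avoid $3412$ and $4231$. If there is an isomorphism $\Gamma(v)\cong\Gamma(w)$ preserving the grounded vertices, then $\theta(\wtc v)=\theta(\wtc w)$ for every trace $\theta$ of $H_n(q,Q)$.
\end{thm}
\begin{proof}
In \eqref{eq:color}, a connected component without grounded vertices contributes its chromatic quasisymmetric function in the variables $(x,y)$. This function is symmetric \cite{SW}. So it does not depend on the order of the colors, it factors out of the sum, and it is unchanged when the labeling of the component is reversed.

Call two vertices twins if they have the same closed neighborhood. In a connected unit interval graph, the order of the twin classes is unique up to reversal \cite{DHH}. It therefore remains to compare the components containing the grounded vertices. If the isomorphism preserves the order of their twin classes, the two labeled grounded graphs are equal. If it reverses the order, then the grounded clique meets both the first and the last class. Both components are then complete, and again they are equal. Thus $Y(\wtc v)=Y(\wtc w)$, and the irreducible characters span the traces.
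\end{proof}

\section{Open problems}\label{s:open}

Proposition~\ref{p:factor} describes the two extreme coefficients in Corollary~\ref{c:stat}. The coefficient of $Q^0$ in the $\cA_k$-component of $\cY$ is $M_k(x)*A(y)$, and that of $Q^k$ is $q^{\binom k2}A(y)*M_k(x)$. So for a coloring with no stars, we may let $\mathrm{stat}$ count ascents with all positive colors preceding all negative colors. For a coloring with $k$ stars, we may take $\binom k2$ plus the number of ascents with all negative colors first. This defines the statistic completely when $k\le1$. For the other coefficients our proof gives only existence.

\begin{prob}
Describe a statistic as in Corollary~\ref{c:stat} directly for $k\ge2$, and likewise a statistic on the standard marked bitableaux of \cite[Thm.\,9.8]{Sk}.
\end{prob}

\begin{prob}
Characterize the elements $w\in\bn$ for which $\chi^{\lambda,\mu}(\wtc w)\in\mathbb N[q,Q]$ for all $(\lambda,\mu)$.
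\end{prob}

\end{document}
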